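\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\detred}{\operatorname{det}_{\mathsf{red}}}
\DeclareMathOperator{\tree}{Tree}

\begin{document}
\title{Graph Homology and the Index of a Signed Laplacian:\\ A Proof by Counting Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bronski, DeVille and Ferguson expressed the number of positive eigenvalues of a signed graph Laplacian through a quadratic form on the cycle space of the graph. We give a short proof of their theorem. One identity shows that two explicit linear maps are injective, and a count of dimensions shows that both are bijective. The argument needs nothing beyond the spectral theorem, and it covers the singular case, where the formula has an extra term, with no additional step. We also give a short derivation of the companion formula for determinants.
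\end{abstract}

\section{Introduction}

Consider a finite connected graph $G=(V,E,\Gamma)$ with nonzero real edge weights $\Gamma=\{\gamma_e\}$. Its Laplacian is the symmetric matrix $\cL$ with quadratic form
\[
  x^\top\cL x=-\sum_{\{u,v\}\in E}\gamma_{uv}(x_u-x_v)^2 .
\]
We are interested in $n_+(\cL)$, the number of its positive eigenvalues. This number vanishes when all weights are positive. For weights of both signs, Bronski and DeVille~\cite{BD} proved that
\begin{equation}\label{eq:bounds}
  |G_+|-1\le n_+(\cL)\le |V|-|G_-|,
\end{equation}
where $|G_\pm|$ is the number of components of the spanning subgraph formed by the edges of sign $\pm$. On a tree both bounds equal the number of negative edges. Bronski, DeVille and Ferguson~\cite{BDF} found the exact correction for a graph with cycles. It is given by the index of a matrix $\cZ$, the cycle intersection matrix, which has one row for each independent cycle.

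The proof in~\cite{BDF} cuts $G$ open into a covering tree and realizes $\cL$ as a restriction of the Laplacian of that tree. It then identifies $\cZ$ with a restriction of the inverse, and concludes by Haynsworth's theorem~\cite{H}, Sylvester's law of inertia and the known answer for trees. This requires $0$ to be a simple eigenvalue of $\cL$.

A shorter route goes back to Colin de Verdi\`ere's work on nodal counts~\cite{CdV}. For the form $q(w)=-\sum_e w_e^2/\gamma_e$ on $\R^E$, the space $U$ of weighted gradients has the cycle space as its $q$-orthogonal complement $U^q$. If $0$ is a simple eigenvalue, one checks that $\R^E=U\oplus U^q$ and applies Sylvester's law. Otherwise the splitting fails, and one can turn to the formula
\begin{equation}\label{eq:restricted}
  n_+(q)=n_+(q|_U)+n_+(q|_{U^q})+\dim(U\cap U^q)
\end{equation}
from the theory of restricted quadratic forms~\cite{HF,Mad,Maz}. The difficulty then lies in~\eqref{eq:restricted}, whose proof has to account for the vectors in $U\cap U^q$.

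The closest earlier work is that of Berkolaiko, Bronski and Goresky~\cite{BBG}. They state and prove the index formula for eigenvalues of any multiplicity, in the setting of discrete Schr\"odinger operators. They describe their argument as a combination of those in~\cite{CdV} and~\cite{BDF}. Our comparison is with these two methods, and not line by line with the text of~\cite{BBG}.

The formula below is therefore known, and our contribution is its proof. That proof uses no covering or spanning tree, no splitting of $\R^E$ into gradients and cycles, and no inertia theorem, not even Sylvester's. It has no perturbation step and no separate singular case, and the space $U\cap U^q$ never appears.

Several ingredients are borrowed. The orthogonality of gradients and cycles is Tellegen's theorem in circuit theory, and its use for an index count is taken from~\cite{CdV}. Bounding the dimension of a subspace by restricting to the coordinates of one sign is the textbook proof of Sylvester's law. Playing an estimate against its mirror image is familiar in nodal counting; see for instance~\cite{Lin}. What we add is a way of distributing the null vectors of $\cL$ and $\cZ$ between two such estimates that forces both to be equalities.

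\subsection{Connection to coupled oscillators}

The problem arose in~\cite{BDF} from networks such as the Kuramoto model
\[
  \dot\theta_v=\omega_v+\sum_u\delta_{uv}\sin(\theta_u-\theta_v),\qquad \delta_{uv}=\delta_{vu}.
\]
At a fixed point the Jacobian is the Laplacian with weights $\gamma_{uv}=\delta_{uv}\cos(\theta_u-\theta_v)$, so $n_+(\cL)$ counts the unstable directions. On a sparse network $\cZ$ is much smaller than $\cL$. The singular case occurs whenever a fixed point passes through a saddle--node bifurcation.

\section{Summary of Results}

We fix notation and state the two theorems here. Examples follow in Section~\ref{sec:examples} and the proofs in Section~\ref{sec:proofs}.

\subsection{Definitions}

Throughout, $G$ is finite, simple and connected, $N=|V|$, and every weight $\gamma_e$ is nonzero. We write $E_+$ and $E_-$ for the sets of edges of positive and negative weight, and $\one$ for the vector of ones in $\R^V$.

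\begin{define}
The {\bf index} of a real symmetric matrix $M$ is the triple $(n_+(M),n_0(M),n_-(M))$ counting its positive, zero and negative eigenvalues. The Laplacian is {\bf stable} if $n_+(\cL)=0$. Since $\cL$ is symmetric and $\cL\one=0$, it preserves $\one^\perp$. Its determinant on that subspace is the {\bf reduced determinant} $\detred\cL$.
\end{define}

\begin{define}
Orient each edge arbitrarily. The {\bf incidence matrix} $B$ is the $N\times|E|$ matrix with $(B^\top x)_e=x_u-x_v$ for the edge $e$ from $u$ to $v$. Its kernel is the {\bf cycle space}. By connectedness $\ker B^\top$ consists of the constant vectors, so $B$ has rank $N-1$ and the cycle space has dimension
\[
  C=|E|-N+1 .
\]
We write $\tree(G)$ for the set of bridges, that is, the edges common to all spanning trees.
\end{define}

\begin{define}
Let $D=\operatorname{diag}(\gamma_e)$, and let $Y$ be any $|E|\times C$ matrix whose columns are a basis of the cycle space. The {\bf cycle intersection matrix} is $\cZ=-Y^\top D^{-1}Y$.
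\end{define}

The quadratic form of $\cL$ is $-(B^\top x)^\top D(B^\top x)$, so these definitions give
\begin{equation}\label{eq:setup}
  \cL=-BDB^\top,\qquad \cZ=-Y^\top D^{-1}Y,\qquad BY=0 .
\end{equation}

\subsection{Theorems}

The first statement is the main theorem of~\cite{BDF}, with the singular case included as in~\cite{BBG}.

\begin{thm}\label{thm:index}
For every choice of $Y$,
\begin{align}
  n_+(\cL)&=|E_-|-n_+(\cZ)-n_0(\cZ),\label{eq:main}\\
  n_0(\cL)&=1+n_0(\cZ).\label{eq:null}
\end{align}
Consequently the index of $\cZ$ does not depend on $Y$, and
\begin{equation}\label{eq:BDF}
  n_+(\cL)=|E_-|-n_+(\cZ)
\end{equation}
holds if and only if $0$ is a simple eigenvalue of $\cL$. Moreover:
\begin{enumerate}
\item[(a)] $n_+(\cL)\ge|E_-\cap\tree(G)|$.
\item[(b)] If $\cL$ is stable, then $|E_-|\le C$. On every graph, some stable choice of weights has $|E_-|=C$.
\item[(c)] If $\cL$ is stable and $|E_-|=C$, then $E_+$ is a spanning tree, and the cycle space has a basis of cycles with exactly one negative edge each.
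\end{enumerate}
\end{thm}

The second statement is the companion result for determinants, a weighted form of a theorem of Sjogren~\cite{Sj}; see also~\cite{ABKS,KS}.

\begin{thm}\label{thm:det}
Suppose that the columns of $Y$ are a basis of the lattice $\ker B\cap\mathbb{Z}^E$. Then
\[
  \frac1N\detred\cL=(-1)^{|E|}\det\cZ\prod_{e\in E}\gamma_e,
  \qquad
  \det(-\cZ)=\sum_T\prod_{e\notin T}\gamma_e^{-1},
\]
where $T$ runs over the spanning trees of $G$.
\end{thm}

\begin{remark}\label{rem:corrections}
These statements differ in three places from Theorems~2.6 and~2.8 in the August 2015 arXiv version of~\cite{BDF}. There, \eqref{eq:BDF} is printed without the simplicity hypothesis, the inequality in~(a) is reversed, and the factor $(-1)^{|E|}$ is absent. Section~\ref{sec:examples} shows that each change is necessary.
\end{remark}

The idea behind Theorem~\ref{thm:index} is as follows. A potential on the vertices and a circulation together produce a current on the edges. Pair the \emph{positive} directions of $\cL$ with the \emph{nonnegative} directions of $\cZ$. Such a pair is determined by its current on the negative edges. Likewise, a pair made from the remaining directions is determined by its current on the positive edges. There are exactly as many directions as edges, so neither estimate has any room to spare.

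\section{Linear Examples}\label{sec:examples}

\subsection{Rings}

Orient the edges of a ring consistently and take for $Y$ the column of ones. Then $\cZ$ is the number $-\sum_e1/\gamma_e$, and~\eqref{eq:main} reads
\[
  n_+(\cL)=
  \begin{cases}
    |E_-|-1, & \sum_e1/\gamma_e\le0,\\
    |E_-|, & \sum_e1/\gamma_e>0 .
  \end{cases}
\]

\subsection{Two triangles}

Give the edges $12$, $23$, $31$ the weights $2$, $2$, $-1$. Then $\cZ=0$ and $\cL=-aa^\top$ with $a=(1,-2,1)^\top$. Thus $n_+(\cL)=0$, in agreement with~\eqref{eq:main}, whereas~\eqref{eq:BDF} would give $1$. For $x=(1,0,-1)^\top$ the weighted gradient $DB^\top x=(2,2,2)^\top$ is itself a cycle, so gradients and cycles do not split $\R^E$.

Now give all three edges the weight $-1$. The eigenvalues of $\cL$ are $3,3,0$ and there are no bridges, so the inequality in~(a) cannot be reversed. Also $\frac13\detred\cL=3$ while $\det\cZ\prod_e\gamma_e=-3$, so the sign in Theorem~\ref{thm:det} is needed.

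\section{Proof of Theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:index}}

\subsubsection{The index formula}

For $x\in\one^\perp$ and $c\in\R^C$, define
\[
  w=DB^\top x+Yc\in\R^E .
\]
Expand $-w^\top D^{-1}w$ using~\eqref{eq:setup}. The cross term is $-2x^\top BYc=0$, so
\begin{equation}\label{eq:energy}
  x^\top\cL x+c^\top\cZ c
  =\sum_{e\in E_-}\frac{w_e^2}{|\gamma_e|}-\sum_{e\in E_+}\frac{w_e^2}{|\gamma_e|}.
\end{equation}
By the spectral theorem we can write
\[
  \one^\perp=X_{>}\oplus X_{\le},\qquad \R^C=H_{\ge}\oplus H_{<},
\]
where the $X$'s are spanned by eigenvectors of $\cL$, the $H$'s are spanned by eigenvectors of $\cZ$, and each subscript compares the eigenvalues with $0$.

\begin{lem}\label{lem:maps}
The linear maps
\begin{align*}
  \Phi_-&\colon X_{>}\times H_{\ge}\to\R^{E_-}, & (x,c)&\mapsto w|_{E_-},\\
  \Phi_+&\colon X_{\le}\times H_{<}\to\R^{E_+}, & (x,c)&\mapsto w|_{E_+}
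\end{align*}
are bijective.
\end{lem}

\begin{proof}
Suppose $\Phi_-(x,c)=0$. The right side of~\eqref{eq:energy} is then $\le0$ and both terms on the left are $\ge0$, so all three vanish. From $x^\top\cL x=0$ we get $x=0$, and from the right side we get $w=0$. Hence $Yc=0$, and $c=0$.

Suppose $\Phi_+(x,c)=0$. The right side is now $\ge0$ and both terms on the left are $\le0$, so again all three vanish. This gives $c=0$ and $w=0$. Hence $B^\top x=0$, so $x$ is a constant vector in $\one^\perp$, and $x=0$.

Both maps are thus injective. Their domains have total dimension $(N-1)+C=|E|$, and their targets have total dimension $|E_-|+|E_+|=|E|$. So both are bijective.
\end{proof}

Comparing the dimensions of the domain and target of $\Phi_-$ gives
\[
  n_+(\cL)+n_+(\cZ)+n_0(\cZ)=|E_-|,
\]
which is~\eqref{eq:main}.

\subsubsection{The remaining assertions}

Negating all weights negates $\cL$ and $\cZ$ and exchanges $E_+$ with $E_-$. Formula~\eqref{eq:main} for the negated weights, and the bijection $\Phi_+$ for the original ones, give
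\[
  n_-(\cL)+n_-(\cZ)+n_0(\cZ)=|E_+|=n_-(\cL)+n_0(\cL)-1+n_-(\cZ).
\]
This proves~\eqref{eq:null}. Together \eqref{eq:main} and~\eqref{eq:null} determine the index of $\cZ$ without reference to $Y$. They also show that~\eqref{eq:BDF} is equivalent to $n_0(\cL)=1$.

(a) Every vector $Yc$ vanishes on each bridge, as one sees by summing the equations $BYc=0$ over the vertices on one side of it. Since $\Phi_-$ is onto, the map $x\mapsto(DB^\top x)|_{E_-\cap\tree(G)}$ takes $X_>$ onto $\R^{E_-\cap\tree(G)}$. Compare dimensions.

(b) If $\cL$ is stable, then $|E_-|=\dim H_\ge\le C$ by~\eqref{eq:main}. To attain equality, put weight $1$ on a spanning tree and $-\varepsilon$ on the other $C$ edges. The matrix $\cL$ is negative definite on $\one^\perp$ at $\varepsilon=0$, and hence for small $\varepsilon>0$.

(c) Here $H_\ge=\R^C$, so the injectivity of $\Phi_-$ says that no nonzero vector of the cycle space vanishes on $E_-$. Thus $E_+$ contains no cycle. It has $|E|-C=N-1$ edges, so it is a spanning tree. Each negative edge closes a unique cycle with this tree. These $C$ cycles are independent, because each contains exactly one negative edge and no two contain the same one. \hfill$\square$

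\begin{remark}
Lemma~\ref{lem:maps} also contains the bounds~\eqref{eq:bounds}. For $c=0$, the map $\Phi_\pm$ factors through the transposed incidence matrix of $(V,E_\pm)$, which has rank $N-|G_\pm|$. Injectivity therefore gives $n_+(\cL)\le N-|G_-|$ and $N-1-n_+(\cL)\le N-|G_+|$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:det}}

We compute the determinant of the map $(x,c)\mapsto w$ in two ways. The manipulation is a standard one for cut and cycle matrices; compare~\cite{ABKS,KS}.

Two bases of a lattice differ by a matrix of determinant $\pm1$, so $\det\cZ$ is the same for all lattice bases. Fix a spanning tree, list its edges first, and use its fundamental cycles, so that $Y=\binom{Y_1}{I}$. These form a lattice basis, because a vector in $\ker B$ is determined by its entries off the tree.

Fix a vertex $r$. Delete its row from $B$ to obtain $\hat B=(B_1\ \ B_2)$, where $B_1$ holds the tree columns. Then $\hat\cL=-\hat BD\hat B^\top$ is $\cL$ with row and column $r$ removed. We have $\det B_1=\pm1$, by expanding along the row of a leaf other than $r$ and using induction.

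The square matrix $W=(D\hat B^\top\ \ Y)$ represents our map on potentials with $x_r=0$. Since $\hat BY=0$,
\[
  \begin{pmatrix}B_1&B_2\\0&I\end{pmatrix}W
  =\begin{pmatrix}-\hat\cL&0\\ *&I\end{pmatrix},
  \qquad
  \begin{pmatrix}I&0\\Y_1^\top&I\end{pmatrix}D^{-1}W
  =\begin{pmatrix}B_1^\top&*\\0&-\cZ\end{pmatrix}.
\]
Taking determinants and eliminating $\det W$ gives
\begin{equation}\label{eq:det}
  \det(-\hat\cL)=\det D\,\det(-\cZ).
\end{equation}

To pass from $\hat\cL$ to $\cL$, let $A$ be the $N\times(N-1)$ matrix whose column $v\ne r$ has $1$ in row $v$, $-1$ in row $r$, and zeros elsewhere. Its columns are a basis of $\one^\perp$, and $A^\top A$ is the identity plus the all-ones matrix, so $\det(A^\top A)=N$. The columns of $B$ sum to zero, so $B=A\hat B$ and $\cL A=A(\hat\cL A^\top A)$. Therefore $\detred\cL=N\det\hat\cL$. The first formula now follows from~\eqref{eq:det} and $(N-1)+C=|E|$.

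Finally, Kirchhoff's weighted matrix--tree theorem (see, e.g.,~\cite{ABKS}) is the polynomial identity
\[
  \det(-\hat\cL)=\sum_T\prod_{e\in T}\gamma_e .
\]
Dividing by $\det D$ and using~\eqref{eq:det} gives the second formula. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{ABKS}
Y.~An, M.~Baker, G.~Kuperberg, and F.~Shokrieh.
Canonical representatives for divisor classes on tropical curves and the Matrix-Tree Theorem.
{\em Forum Math. Sigma}, 2:e24, 2014.

\bibitem{BBG}
G.~Berkolaiko, J.~C. Bronski, and M.~Goresky.
Cycle intersection form and oscillation of graph eigenfunctions.
arXiv:2507.22200, 2025.

\bibitem{BD}
J.~C. Bronski and L.~DeVille.
Spectral theory for dynamics on graphs containing attractive and repulsive interactions.
{\em SIAM J. Appl. Math.}, 74(1):83--105, 2014.

\bibitem{BDF}
J.~C. Bronski, L.~DeVille, and T.~Ferguson.
Graph homology and stability of coupled oscillator networks.
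{\em SIAM J. Appl. Math.}, 76(3):1126--1151, 2016. arXiv:1508.01507.

\bibitem{CdV}
Y.~Colin de Verdi\`ere.
Magnetic interpretation of the nodal defect on graphs.
{\em Anal. PDE}, 6(5):1235--1242, 2013.

\bibitem{HF}
S.-P. Han and O.~Fujiwara.
An inertia theorem for symmetric matrices and its application to nonlinear programming.
{\em Linear Algebra Appl.}, 72:47--58, 1985.

\bibitem{H}
E.~V. Haynsworth.
Determination of the inertia of a partitioned Hermitian matrix.
{\em Linear Algebra Appl.}, 1(1):73--81, 1968.

\bibitem{KS}
M.~Kotani and T.~Sunada.
Jacobian tori associated with a finite graph and its abelian covering graphs.
{\em Adv. in Appl. Math.}, 24(2):89--110, 2000.

\bibitem{Lin}
J.~C.-H. Lin.
Congruent quotient matrix, nodal domain, and nodal count.
arXiv:2611.00789, 2026.

\bibitem{Mad}
J.~H. Maddocks.
Restricted quadratic forms, inertia theorems, and the Schur complement.
{\em Linear Algebra Appl.}, 108:1--36, 1988.

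\bibitem{Maz}
M.~Mazzucchelli.
The Morse index of Chaperon's generating families.
arXiv:1507.08344, 2015.

\bibitem{Sj}
J.~A. Sjogren.
Cycles and spanning trees.
{\em Math. Comput. Modelling}, 15(9):87--102, 1991.

\end{thebibliography}

\end{document}
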